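\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\eps}{\epsilon}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1}\ }{\hfill$\square$\par\medskip}
\newenvironment{sketch}{\par\noindent\textbf{Sketch of Proof}\ }{\par\medskip}

\begin{document}
\title{Random planar graphs with a given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
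\maketitle

\begin{abstract}
We study the uniformly random labelled planar graph with a given degree sequence, assuming only that the degree distribution converges together with its mean. We show exactly when the probability of a given component, with degrees in the support of the limit, is bounded away from $0$ and $1$, and prove a Poisson law whenever it is. The probability of being connected tends to $0$, to a constant in $(0,1)$ or to $1$, according to the limiting distribution. In the middle case we also classify the subgraphs that occur. It follows that Dowden's results on planar graphs with bounds on the maximum and minimum degrees remain true after conditioning on the entire degree sequence.
\end{abstract}

\section{Introduction}

A good deal is known about the small pieces of a uniformly random labelled planar graph. McDiarmid, Steger and Welsh~\cite{msw} showed that it asymptotically almost surely (a.a.s.) has linearly many copies of each fixed planar graph, and Gim\'enez and Noy~\cite{gim} found the limiting law of its components. Such laws hold in many classes closed under adding bridges~\cite{bcr,mcd}. The effect of fixing the number of edges is examined in~\cite{dow2,kl}.

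Restrictions on individual degrees were introduced by Dowden~\cite{dow}. Let $P_{n,d,D}$ be uniform among the planar graphs on $\{1,\ldots,n\}$ with all degrees between $d(n)$ and $D(n)\geq3$. He proved that every feasible component occurs with probability bounded away from $0$ and $1$, and he decided which subgraphs occur a.a.s. Limit laws for cubic~\cite{bklm,nrr3} and $4$-regular~\cite{nrr4} planar graphs have been derived from exact enumeration.

In this paper we shall prescribe the degree of every vertex. Each of the planar models above is a mixture of models of this kind. Isolated vertices play no part, so we exclude them. The \emph{type} of a graph is the vector $\bn=(n_1,n_2,\ldots)$, where $n_i$ counts the vertices of degree $i$. We write $|\ba|=\sum|a_i|$ and $\|\ba\|=\sum i|a_i|$, and limits of vectors are taken in the norm $\|\cdot\|$. Let $P_\bn$ be uniform among the labelled planar graphs with a given degree sequence of type $\bn$. We suppose that such graphs exist (see~\cite{zt} for that question), that $n=|\bn|\to\infty$, and that
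\begin{equation}\label{A}
\bn/n\to p,
\end{equation}
where $p$ is a probability distribution with finite mean $\mu$ and support $S$. This is the usual condition that the degree distribution and its mean converge. The degrees need not be bounded, and there may be $o(n)$ vertices with degrees outside $S$.

An \emph{$S$-graph} is a finite non-empty planar graph with all degrees in $S$. We call $p$ \emph{slack} if it is a finite or countable mixture of degree distributions of finite planar graphs. Our main result is the classification in Table~\ref{table}. In each entry $1-e^{-\lambda_H}$, the number of components isomorphic to $H$ is asymptotically Poisson with mean
\[
\lambda_H=\frac1{\aut(H)}\prod_{v\in V(H)}x_{\deg v},
\]
where $x_i>0$ for $i\in S$ and $x_i=0$ otherwise. Different $H$ give asymptotically independent counts.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
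& $\mu\leq2$ & $\mu>2$, $p$ slack & $\mu>2$, $p$ not slack\\
& (Theorem~\ref{sparse}) & (Theorem~\ref{slack}) & (Theorem~\ref{tight})\\
\hline
$H$ a tree & $1$ & $1-e^{-\lambda_H}$ & $0$\\
$H$ with one cycle & $1-e^{-\lambda_H}$ & $1-e^{-\lambda_H}$ & $0$\\
$H$ with more cycles & $0$ & $1-e^{-\lambda_H}$ & $0$\\
\hline
$\lim\PP[P_\bn\text{ is connected}]$ & $0$ & $\exp(-\sum_H\lambda_H)\in(0,1)$ & $1$\\
\hline
\end{tabular}
\caption{The limiting probability that $P_\bn$ has a component isomorphic to a given connected $S$-graph $H$, and that it is connected.}\label{table}
\end{table}

One convention about parity is needed. A type is \emph{twisted} if it has a vertex of odd degree although all members of $S$ are even. We assume that all or none of the types in our sequence are twisted; any sequence splits into two such subsequences. The $x_i$ then depend only on $p$ and on which alternative holds. We do not know whether the latter really affects them.

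For $\mu\leq2$ we give a formula for the $x_i$. For $\mu>2$ they come from derivatives of a growth rate, for which we have no closed form. If $\mu>2$ and either $p_3=0$ or $\max S\leq12$, then $p$ is slack exactly when
\[
p_1+2p_2+3p_3+2p_4+p_5>\sum_{i\geq7}(i-6)p_i
\]
(Proposition~\ref{explicit}). The convergence of the mean cannot be dropped: the degree sequence of a wheel has $n_3/n\to1$ and forces connectivity, whereas the cubic sequence lies in the middle column.

We shall keep to the plan of~\cite{msw,dow}. Section~\ref{conn} bounds the part of $P_\bn$ outside its largest component. Section~\ref{growth} shows how the number of graphs changes, on the exponential scale, when the type is perturbed. In Section~\ref{apps} we sharpen this to a ratio limit theorem by an argument of Kesten~\cite{kes}, and in Section~\ref{cpts} we deduce Table~\ref{table}. Section~\ref{subs} treats subgraphs, for the middle column only, and shows that the degree sequence of $P_{n,d,D}$ falls into that column.

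\medskip
Throughout, the \emph{weight} of a family of graphs, possibly carrying marks, is $\sum1/\aut(G)$, summed over isomorphism classes. For graphs on $N$ vertices this is the labelled count divided by $N!$, so double-counting works as usual. Let $Z(\ba)$ be the weight of the planar graphs of type $\ba$, and let $\kappa_H$ count the components isomorphic to $H$. For distinct connected planar graphs $H_j$ of types $\bh_j$, the joint factorial moments in $P_\bn$ are
\begin{equation}\label{mom}
\EE\prod_j(\kappa_{H_j})_{k_j}=\frac{Z(\bn-\sum_jk_j\bh_j)}{Z(\bn)}\prod_j\aut(H_j)^{-k_j}.
\end{equation}
We write $\bx^\ba=\prod x_i^{a_i}$ and $\be_i$ for the $i$th unit vector, and $C$ is a constant that may change from line to line. There are at most $C^k$ unlabelled planar multigraphs with $k$ edges and no isolated vertices~\cite{tut1}. When we write $\bn/n\to q$ for a general non-zero vector $q$, the number $n$ is only a scale parameter. Given $\eps>0$, there is then a $K$ such that the vertices of degree above $K$ have total degree at most $\eps n$ for large $n$.

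\section{Connectivity}\label{conn}

Let $\xi(G)$ be the cycle rank of $G$, that is, edges minus vertices plus components. An edge is \emph{$K$-good} if it lies on a cycle whose vertices have total degree at most $K$.

\begin{Lemma}\label{good}
Let $\bn/n\to q$ and $\eps>0$. There is a $K$ such that, for large $n$, every planar graph of type $\bn$ with $\xi\geq\eps n$ has at least $\eps n/8$ $K$-good edges.
\end{Lemma}
\begin{pf}
Delete the edges at vertices of degree above $K'$, where $K'$ is chosen so that at most $\eps n/2$ edges are lost. An embedding of the remainder has more than $\eps n/2$ faces. At least half of them have at most twice the average size, which is bounded. The remainder is not a forest, so each face boundary contains a cycle. Each edge borders at most two faces, and the result follows.
\end{pf}

As in~\cite{dow}, we may \emph{merge} two components: take an edge $uv$ on a cycle and an edge $u'v'$ of another component, and replace them by $uu'$ and $vv'$. This preserves planarity and all degrees, and joins the two components into one. Let $f(G)$ be the number of edges outside a component with the most edges.

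\begin{Theorem}\label{frag}
Let $\bn/n\to q$.
\begin{itemize}
\item[(i)] If $\|q\|>2|q|$, then $\EE f(P_\bn)=O(1)$.
\item[(ii)] If $\|q\|\leq2|q|$, then $\xi(P_\bn)/n\to0$ in probability.
\end{itemize}
\end{Theorem}
\begin{pf}
Fix $\eps$ and take $K$ from Lemma~\ref{good}. A graph with $\xi\geq\eps n$ admits at least $\eps nf/8$ merges with $uv$ $K$-good. Any graph results from $O(n)$ such merges, since once $u$ is chosen there are boundedly many choices for the rest of the short cycle and for $u'$ and $v'$. Hence $\EE[f\,\mathbf1_{\xi\geq\eps n}]=O(1)$.

In case (i), every graph has $\xi\geq\eps n$ if $\eps$ is small. In case (ii), a graph with $\xi\geq\eps n$ has at least $\eps n-o(n)$ components, so $f\geq\eps n/2$. Thus $\PP[\xi\geq\eps n]=O(1/n)$.
\end{pf}

\section{Growth Constants}\label{growth}

The following property is what later sections will need.

\begin{Definition}\label{rate}
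Let $\bl$ be a non-zero type supported in $S$. A number $\lambda>0$ is a \emph{rate} for $\bl$ if, for every sufficiently small $\delta>0$,
\[
Z(\bn+k\bl)\leq\lambda^{-k}e^{o(n)}Z(\bn)\qquad\text{for }k=\pm\lfloor\delta n\rfloor.
\]
\end{Definition}

We begin with $\mu>2$. Up to the end of Theorem~\ref{entropy}, we assume that $S$ has a member greater than $2$ and that some $S$-graph exists. Both hold if $\mu>2$ and $p$ is slack.

A \emph{gadget} is a connected planar graph with an ordered list of half-edges, called \emph{ports}. Ports count towards degrees and are fixed by automorphisms. A \emph{brick} is a gadget with two ports, and a \emph{link} is a brick that can be drawn with both ports in one face. For example, we may \emph{open} a non-cut-edge of a connected planar graph, cutting it into two ports, to obtain a link.

\begin{Lemma}\label{junction}
There is a gadget with degrees in $S$ and four ports, which lie in one face and are at distinct, pairwise non-adjacent vertices. If $S$ has an odd member, there is also a gadget with degrees in $S$ and one port.
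\end{Lemma}
\begin{pf}
Fix a connected $S$-graph $H$ and an edge $uv$ of it. We can plug two consecutive ports by joining them to $u$ and $v$ in a new copy of $H-uv$. Take $i\in S$ with $i\geq3$. Start with one vertex of degree $i$ if $i$ is even, or two adjacent ones if $i$ is odd, and plug until four ports remain. Plugging once more would give a link; attach a copy of that link to each of the four ports. For the second statement, plug all but one of the ports of a vertex of odd degree.
\end{pf}

We fix these gadgets, call them the \emph{junction} and the \emph{cap}, and let $\bg$ be the type of the junction. A junction behaves like a vertex of degree four at which loops and multiple edges are harmless. A \emph{comb} of length $k$ is a path of $k$ junctions, drawn with two end ports and with the other $2k$ ports on the same side. Joining its end ports gives a \emph{ring}.

To keep track of symmetries, we shall mark newly added edges by a proper edge-colouring with a bounded number of colours. An automorphism that preserves the colours and fixes a vertex must fix every vertex that can be reached from it along coloured edges.

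\begin{Lemma}\label{absorb}
There is a constant $C_0$ with the following property. For every $k\geq1$ and every non-negative integer vector $\bb$ with $\|\bb\|\leq2k$, there is a gadget of type $k\bg+\bb$ with at most $e^{C_0k}$ automorphisms, which is a link if $\|\bb\|$ is even and has one port if $\|\bb\|$ is odd.
\end{Lemma}
\begin{pf}
Take a comb of length $k$. Join the vertices prescribed by $\bb$, one after another, to consecutive side ports, beginning instead with an end port if $\|\bb\|$ is odd. Close the unused side ports by loops. Colouring the edges of the comb leaves no non-trivial automorphism. So the number of automorphisms is at most the number of partial edge-colourings, which is $e^{O(k)}$.
\end{pf}

We shall often use the following \emph{marking principle}, which is immediate from the orbit--stabiliser theorem. Suppose each graph $G$ in a family is assigned a marked graph that determines $G$ and has at most $\aut(G)$ automorphisms. If each underlying graph can be marked in at most $M$ ways, then the underlying graphs have at least $1/M$ times the weight of the family.

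Let $B(\ba)$ be the weight of the bricks of type $\ba$ if our sequence is twisted, and of the links of type $\ba$ otherwise. We only use it for $\ba$ supported in $S$. The cut-edges separating the two ports of a brick are linearly ordered, so joining bricks in series gives
\begin{equation}\label{super}
B(\ba+\ba')\geq B(\ba)B(\ba').
\end{equation}

\begin{Lemma}\label{convert}
Let $\bn/n\to q$, where $Z(\bn)>0$, $q$ has support $S$ and $\|q\|>2|q|$. Let $\eta\in(0,1)$. For every large $n$ there is a type $\ba$ such that
\[
\|\ba/n-q\|\leq\eta,\qquad(1-\eta)\ba/n\leq q,\qquad B(\ba)\geq e^{-\eta n}Z(\bn),
\]
and $2\ba$ is the type of an $S$-graph.
\end{Lemma}
\begin{sketch}
We replace the vertices of large or rare degree by rings. In the twisted case this leaves a few ports that cannot be closed. We then cut the graph into bounded pieces, nearly all of which have at most two parity defects, and string the pieces together.
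\end{sketch}
\begin{pf}[Full Proof]
By Theorem~\ref{frag}(i), graphs with bounded $f$ carry half of $Z(\bn)$. We keep only their largest components, losing a constant factor in weight.

Let $\tau$ be small. Choose $K$, larger than the degrees in the junction and cap, so that the vertices with degree outside $S\cap[1,K]$ have total degree at most $\tau n$. Replace each such vertex, of degree $i$ say, by a ring of length $\lceil i/2\rceil$, attaching its edges to the side ports in their cyclic order. If $i$ is odd, one port is left. Close it with a cap, or with a new leaf in the twisted case.

Colour the $O(\tau n)$ new edges. Contracting them restores the original graph. A colour-preserving automorphism that acts trivially on the original graph fixes a vertex of every ring, and so is trivial. By the marking principle, we lose a factor of at most $e^{O(\tau\log(1/\tau))n}$. If the sequence is not twisted, we now open a non-cut-edge to obtain a link, with no further loss.

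Suppose that the sequence is twisted. Our graph $G$ is then connected, has maximum degree at most $K$, and has even degrees in $S$ apart from $o(n)$ leaves. Fix an embedding of $G$ and a large constant $r$. By~\cite{lt}, deleting $O(n/\sqrt r)$ vertices leaves components of order at most $r$. Hence $V(G)$ splits into connected induced \emph{pieces} of order at most $r$, with at most $k=O(Kn/\sqrt r)$ edges between pieces. Let $\Gamma$ be the connected planar multigraph obtained by contracting the pieces.

Each edge leaving a piece enters a face of that piece. Call the face \emph{odd} if it receives an odd number of these edges. Summing the degrees inside an odd face shows that it contains a leaf of $G$. Call a piece \emph{bad} if it contains a leaf of $G$ or has at least three odd faces. A piece with three odd faces separates three leaf-containing pieces from one another in $\Gamma$. It therefore has degree at least three in a minimal subtree of $\Gamma$ containing all the leaf-containing pieces. Such a subtree has $o(n)$ ends, so there are $o(n)$ bad pieces. We discard them.

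Any other piece is left by a positive even number of edges, and so has no odd faces or two. In each face receiving $j\geq1$ edges, attach these edges to a new ring of length $\lceil j/2\rceil$. If there are two odd faces, the two spare ports make the result a brick. If there are none, open the edge that closes one of the rings. Join all these bricks in series, in the order given by a fixed labelled representative of the isomorphism class of $\Gamma$.

To bound the loss, number the edges leaving each piece by distinct integers up to $Kr$. Mark the long brick with these numbers, with a colouring of the new rings, and with the edges that join consecutive bricks. There are $e^{O(k\log r)}$ possible markings. Record separately the representative of $\Gamma$, the two numbers on each of its edges, and the positions and isomorphism classes of the numbered bad pieces. There are $e^{O(k\log r)+o(n)}$ possible records, and the record and marked brick together determine $G$.

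An automorphism of the marked brick fixes the joining edges, hence each piece as a set, hence the numbered edges and the rings. So it is determined by its action on the pieces, which extends to an automorphism of $G$. Applying the marking principle to each record, we lose a factor $e^{O(k\log r)+o(n)}$. We choose $r$ so large that $k\log r\leq\tau n$.

In both cases, the types obtained are supported in $S\cap[1,K]$ and lie within $O(\tau n)$ of $\bn$. They exceed $\bn$ only at degrees used by the junction and cap. For small $\tau$ they therefore satisfy the first two inequalities. There are $n^{O(1)}$ of them, so one also satisfies the third.

Finally, our bricks have their ports at distinct vertices. Draw one on the sphere and lift it to the double cover branched at the free ends of the ports. The two lifts of each port form one edge, and we obtain a simple planar graph of type $2\ba$.
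\end{pf}

If $\bh$ is the type of a planar graph $H$, then $i\bh+2\be_i$ is also a planar type: take $i$ copies of $H-uv$, and join one new vertex to all copies of $u$ and another to all copies of $v$. Hence, whenever $\bb\geq0$ and $\|\bb\|\leq2\eps$, the vector
\begin{equation}\label{mix}
\eps\bh+\bb=\bigl(\eps-\tfrac12\|\bb\|\bigr)\bh+\sum_i\tfrac12b_i(i\bh+2\be_i)
\end{equation}
is a non-negative combination of planar types. This gives a test for slackness.

\begin{Lemma}\label{test}
Let $\mu>2$ and let $\bh$ be the type of an $S$-graph. Suppose that, for arbitrarily small $\eps>0$, there are planar types $\bn'$ with $\bn'/n\to p-\eps\bh$. Then $p$ is slack.
\end{Lemma}
\begin{pf}
For small $\eps$, Lemma~\ref{convert} applies along a subsequence with $q=p-\eps\bh$. It gives $p=(1-\eta)\ba/n+\eps\bh+\bb$, where $2\ba$ is a planar type, $\bb\geq0$ and $\|\bb\|=O(\eta)$. Take $\eta$ small and use~\eqref{mix}.
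\end{pf}

We can now obtain growth constants near a slack distribution.

\begin{Theorem}\label{entropy}
Let $p$ be slack with $\mu>2$, and let $S'\subseteq S$ be finite. There are a convex neighbourhood $N$ of $0$ in $\mathbb R^{S'}$ and a finite concave function $\phi$ on $p+N$ such that
\[
\tfrac1n\log Z(\bn')\to\phi(q)
\]
whenever $\bn'/n\to q\in p+N$, $\|\bn'\|$ is even, and $\bn'$ is twisted exactly when $\bn$ is.
\end{Theorem}
\begin{pf}
We may assume that $S'$ contains the support of $\bg$. A \emph{representation} of $q$ is an expression
\[
q=\sum_{j=1}^s\alpha_j\ba_j+\gamma\bg+\bb,\qquad s\geq1,\quad\alpha_j>0,\quad B(\ba_j)>0,\quad\bb\geq0,\quad\|\bb\|<\gamma.
\]
Its \emph{value} is $\sum\alpha_j\log B(\ba_j)-C_0\gamma$. Let $\phi(q)$ be the supremum of the values. Then $\phi(q)\leq C|q|$, and $\phi$ is concave because representations can be averaged. Multiplying $\gamma$ and the $\alpha_j$ by $1-\delta$, for small $\delta>0$, changes the value only slightly and ensures that $\bb\geq\delta q$. In particular, if $p$ has a representation, then $\phi$ is finite on some $p+N$.

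To find one, write $p=\sum\beta_j\bh_j$ with $\beta_j>0$ and planar types $\bh_j$. Choose $\delta\in(0,\frac12)$ with $\delta\mu\leq\beta_1$, and then a small $\gamma>0$ with $\gamma\bg\leq\delta p/2$. Take a partial sum $p'$ with $\gamma\bg\leq\delta p'$ and $\|p-p'\|<\gamma/2$. By~\eqref{mix},
\[
p'-\gamma\bg=(1-\delta)p'+(\delta p'-\gamma\bg)
\]
is a finite non-negative combination of types of $S$-graphs. Round the coefficients down to multiples of $1/M$, with $M$ large. A disjoint union then gives an $S$-graph of type $\ba$ such that $p-\gamma\bg-\ba/M$ is non-negative and has norm less than $\gamma$. As $\gamma$ is small, this graph has more edges than vertices. We may thus merge its components and open an edge, so $B(\ba)>0$, as required.

For the lower bound on $Z(\bn')$, take a representation of $q$ with $\bb\geq\delta q$. Put
\[
k=\lfloor\gamma n/2\rfloor,\qquad\ba=\sum_j\lfloor\alpha_jn\rfloor\ba_j,\qquad\bb'=\bn'-\ba-2k\bg.
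\]
For large $n$ we have $\bb'\geq0$, and $\|\bb'\|$ is even and at most $2k$. In the untwisted case, join a link of type $\ba$ at both ends to the link of type $2k\bg+\bb'$ from Lemma~\ref{absorb}. In the twisted case, $\bb'$ includes a vertex of odd degree, so it is a sum of two non-negative integer vectors of odd norm. Lemma~\ref{absorb} gives a one-port gadget for each, and we attach these to the ports of a brick of type $\ba$. Allowing for the choice of the two joining edges and using~\eqref{super}, we find that
\[
Z(\bn')\geq\|\bn'\|^{-2}e^{-2C_0k}\prod_jB(\ba_j)^{\lfloor\alpha_jn\rfloor}.
\]
Hence $\liminf\frac1n\log Z(\bn')\geq\phi(q)$.

For the upper bound, fix $\eps>0$ and apply Lemma~\ref{convert} to $\bn'$ with $\eta$ much smaller than $\eps$. It yields a representation $q+\eps\bg=(1-\eta)\ba/n+\eps\bg+\bb$, so
\[
\phi(q+\eps\bg)\geq(1-\eta)\bigl(\tfrac1n\log Z(\bn')-\eta\bigr)-C_0\eps.
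\]
Let $n\to\infty$, then $\eta\to0$, and then $\eps\to0$. Taking $N$ open, the finite concave function $\phi$ is continuous on $p+N$, and we are done.
\end{pf}

We now turn to $\mu\leq2$, where the rates can be computed. Let $\theta$ be the least number in $[0,1]$ with
\[
\sum_i\frac{i(i-2)p_i}{1+\theta(i-1)}\leq0.
\]
It exists because the sum is non-increasing and continuous in $\theta$ (allowing the value $+\infty$ at $0$) and equals $\mu-2$ at $\theta=1$. Note that $\theta>0$ exactly when $p$ is supercritical in the sense of Molloy and Reed~\cite{mol}. Define
\begin{equation}\label{xsparse}
\pi_i=\frac{ip_i}{c\,(1+\theta(i-1))},\qquad x_i=(i-1)!\,\pi_i,
\end{equation}
where $c$ makes $\pi$ a probability distribution.

\begin{Theorem}\label{sparserate}
Let $\mu\leq2$ and $p_2<1$. If $\bl\neq0$ is a type supported in $S$ with $\|\bl\|=2|\bl|$, then $\bx^{\bl}$ is a rate for $\bl$.
\end{Theorem}
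\begin{sketch}
As in~\cite{kl}, we separate off the kernel, which alone decides planarity. For a fixed kernel, the generating functions of trees give an upper bound valid for all the types $\bn+k\bl$. We show that it is nearly attained at $k=0$.
\end{sketch}
\begin{pf}[Full Proof]
Let $\nu=\sum(i-1)\pi_i$. Then $\nu\leq1$, with equality if $\theta>0$, and $\pi_1>0$. For a graph or gadget $T$ of type $\ba$, put $w(T)=\bx^\ba/\aut(T)$. A \emph{planted tree} is a tree with one port. On planted trees, $w$ is the law of the Galton--Watson tree in which a vertex has $i-1$ children with probability $\pi_i$, so it sums to $1$. Hence $w$ sums to $\pi_i/i$ over trees with a marked vertex of degree $i$, and to $\frac12$ over trees with a marked edge. Its sum over unmarked trees is therefore $U=\sum\pi_i/i-\frac12$, and $U\geq w(K_2)>0$. From~\eqref{xsparse} and $\theta(1-\nu)=0$ we get
\begin{equation}\label{split}
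p_i=c(1-\theta)\pi_i/i+c\theta\pi_i,\qquad1-\mu/2=c(1-\theta)U.
\end{equation}

Fix a small $\eps>0$; below, $n$ is large in terms of $\eps$. To accommodate rare degrees, let $\pi'=(1-2\eps)\pi+\eps\bn/n+\eps\be_1$, and define $\bx',w',\nu',U'$ from $\pi'$. Then $\nu'\leq1-\eps/2$ and $U'=U+O(\eps)$.

The \emph{kernel} $\Gamma$ of a graph is obtained from its components with more than one cycle by repeatedly deleting leaves and then suppressing vertices of degree two. Its vertices keep a port for each deleted edge. In defining $w'(\Gamma)$, we let automorphisms permute half-edges and ports.

Let $\bn'=\bn+k\bl$ with $k=\pm\lfloor\delta n\rfloor$, and assume $Z(\bn')>0$. A kernel has at most $3\xi$ edges, so by Theorem~\ref{frag}(ii) half of $Z(\bn')$ comes from kernels with $o(n)$ edges. Fix such a kernel $\Gamma$, and let $Z_\Gamma$ denote its contribution to $Z$. All estimates will be uniform in $\Gamma$. A graph with kernel $\Gamma$ and type either $\bn$ or $\bn'$ has exactly
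\[
t=n-\|\bn\|/2+e(\Gamma)-|\Gamma|=c(1-\theta)Un+o(n)
\]
tree components. Subdividing an edge of $\Gamma$, with trees attached, contributes a factor of at most $1/(1-\nu')$ to the sum of $w'$. The components with one cycle contribute $\exp(\sum_{s\geq3}\nu'^s/2s)\leq(1-\nu')^{-1/2}$. Thus
\begin{equation}\label{up}
\bx'^{\bn'}Z_\Gamma(\bn')\leq w'(\Gamma)(1-\nu')^{-e(\Gamma)-1/2}\frac{U'^t}{t!}\leq e^{O(\eps)n}w'(\Gamma)\frac{U^t}{t!}.
\end{equation}

We next build graphs of type $\bn$. Subdivide each edge of $\Gamma$ twice, by vertices of a fixed degree $i\geq2$ in $S$ carrying $i-2$ ports each. If $t\geq1$, start one tree component with a leaf whose edge is a port. If $t=0$, then $\mu=2$ and $S$ has a member greater than $2$; add a triangle of vertices of that degree, with their ports. These steps cost a factor $e^{o(n)}$, including the marking of the leaf or triangle, and leave $j\geq1$ ports in all.

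There remain $t'=\max(t-1,0)$ tree components. Choose a finite set $\mathcal T$ of trees with degrees in $S$, containing $K_2$, such that $\sum_{T\notin\mathcal T}|T|w(T)\leq\eps$. Take $t_T=\lfloor(1-\eps)t'w(T)/U\rfloor$ copies of each $T\in\mathcal T\setminus\{K_2\}$, and let the rest be copies of $K_2$. For every $T\in\mathcal T$ we have $t_T\leq(1+O(\eps))t'w(T)/U+O(1)$ and $w'(T)\geq(1-2\eps)^{|T|}w(T)$. Stirling's formula gives
\[
\prod_{T\in\mathcal T}\frac{w'(T)^{t_T}}{t_T!}\geq e^{-O(\eps)n}\frac{U^t}{t!}.
\]

Let $\ba$ be $\bn$ minus the type of everything used so far. For $i\geq2$, the trees use at most $(1-\eps+o(1))p_in$ vertices of degree $i$, by~\eqref{split}. So $a_i\geq0$ for the finitely many $i\geq2$ that occur in $\bl$ or among the added vertices. For other $i\geq2$ we have $a_i\geq0$ because $\Gamma$ occurs for $\bn'$. Counting vertices and edges gives $\sum(2-i)a_i=j$, so $a_1>0$ too. Also $|\ba/n-c\theta\pi|=O(\eps)$, again by~\eqref{split}.

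We fill the $j$ ports with planted trees of total type $\ba$. By the formula for plane forests with given degrees~\cite[Theorem~5.3.10]{sta}, the sum of $w'$ over all choices is
\[
\frac j{|\ba|}\,\frac{|\ba|!}{\prod a_i!}\prod_i\pi_i'^{a_i}\geq\exp\Bigl(-\sum_ia_i\log\frac{a_i}{|\ba|\pi_i'}-o(n)\Bigr),
\]
where we used that only $O(\sqrt n)$ of the $a_i$ are non-zero. Put $M=|\ba|+\eps n$, so that $a_i/(M\pi_i')\leq\eps^{-2}$. Since $y\log y\leq(y-1)(1+\log y)$ for $y\geq1$, the sum in the exponent is at most
\[
\bigl(1+2\log(1/\eps)\bigr)\,|\ba-M\pi'|+|\ba|\log(M/|\ba|)=O(\eps\log(1/\eps))n.
\]

The graphs built are simple and planar, so
\[
\bx'^{\bn}Z_\Gamma(\bn)\geq e^{-O(\eps\log(1/\eps))n}w'(\Gamma)U^t/t!.
\]
Compare this with~\eqref{up} and sum over $\Gamma$. As $\bx'^{k\bl}=\bx^{k\bl}e^{O(\eps)n}$ and $\eps$ is arbitrary, the theorem follows.
\end{pf}

\section{Appearances}\label{apps}

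We shall use a variant of the $2$-appearances of~\cite{dow}.

\begin{Definition}
Let $L$ be a link. A \emph{copy} of $L$ in $G$ is a vertex set $W$ left by exactly two edges, together with an order on these edges, such that $G[W]$ with these edges as ports is isomorphic to $L$. It is an \emph{appearance} if the outer ends of the two edges are distinct and non-adjacent. We let $X_L(G)$ be the number of appearances.
\end{Definition}

Let $L$ have type $\bl$. Inserting $L$ into an oriented edge creates an appearance, and replacing an appearance by an edge undoes this. Both operations preserve simplicity and planarity. So, whenever $Z(\ba)>0$ and $\|\ba\|>\|\bl\|$,
\begin{equation}\label{ratio}
r(\ba):=\frac{Z(\ba-\bl)}{Z(\ba)}=\frac{\aut(L)\,\EE X_L(P_\ba)}{\|\ba\|-\|\bl\|}.
\end{equation}

A copy is connected and has bounded total degree, so each vertex lies in $O(1)$ copies. Let $s(e)$ count the copies whose outer ends are the two ends of the edge $e$. Then $s(e)$ is bounded on average over $e$. If $G'$ is obtained by inserting $L$ into each edge of a set $F$, then
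\begin{equation}\label{change}
X_L(G')\leq X_L(G)+\sum_{e\in F}(C+s(e)).
\end{equation}
Indeed, an appearance that avoids the inserted vertices and the ends of the edges in $F$ was already a copy in $G$, and its outer ends were either non-adjacent or joined by an edge of $F$.

The next proof follows Kesten's ratio limit theorem for self-avoiding walks~\cite{kes}.

\begin{Lemma}\label{kesten}
If $\lambda$ is a rate for the type $\bl$ of a link, then $Z(\bn-\bl)/Z(\bn)\to\lambda$.
\end{Lemma}
\begin{pf}
Inserting the link $L$ into a random oriented edge of $P_\ba$ produces $P_{\ba+\bl}$ biased by $X_L$. By Cauchy--Schwarz and~\eqref{change},
\[
\EE X_L(P_{\ba+\bl})\leq\frac{\EE[X_L(P_{\ba+\bl})^2]}{\EE X_L(P_{\ba+\bl})}\leq\EE X_L(P_\ba)+C.
\]
Hence $r(\ba+\bl)\leq r(\ba)+C/\|\ba\|$. Fix $\eta\in(0,\lambda/2)$, and let $k=\lfloor\delta n\rfloor$ with $\delta$ small in terms of $\eta$.

If $r(\bn)\leq\lambda-2\eta$, then $r(\bn+j\bl)\leq\lambda-\eta$ for $0\leq j\leq k$, so $Z(\bn+k\bl)\geq(\lambda-\eta)^{-k}Z(\bn)$. If $r(\bn)\geq\lambda+2\eta$, then by induction $Z(\bn-j\bl)>0$ and $r(\bn-j\bl)\geq\lambda+\eta$ for $0\leq j\leq k$, so $Z(\bn-k\bl)\geq(\lambda+\eta)^kZ(\bn)$. For large $n$, both conclusions contradict Definition~\ref{rate}.
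\end{pf}

The counting method of~\cite{msw} now shows that appearances are plentiful.

\begin{Theorem}\label{pattern}
If the type of a link $L$ has a rate, then there is an $\alpha>0$ such that $\PP[X_L(P_\bn)\leq\alpha n]\leq e^{-\alpha n}$ for all large $n$.
\end{Theorem}
\begin{pf}
Let $k=\lfloor\delta n\rfloor$ and $m=\|\bn\|/2$. In a graph with $X_L\leq k$, at least $m/2$ edges have $s(e)\leq C$. Insert $L$ into $k$ of them. By~\eqref{change}, the new graph has at most $C'k$ appearances, where $C'$ does not depend on $\delta$. Double-counting gives
\[
\PP[X_L\leq k]\,Z(\bn)\binom{\lceil m/2\rceil}k\aut(L)^{-k}\leq2^{C'k}Z(\bn+k\bl).
\]
By Definition~\ref{rate}, the probability is at most $(C\delta)^ke^{o(n)}$. It remains to take $\delta$ small.
\end{pf}

\section{Components}\label{cpts}

We shall now prove the three columns of Table~\ref{table}, starting in the middle. Condition~\eqref{A} is in force, $H$ ranges over connected planar graphs with at least one edge, and $\lambda_H=\bx^\bh/\aut(H)$, where $\bh$ is the type of $H$.

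\begin{Theorem}\label{slack}
Let $p$ be slack with $\mu>2$. There are numbers $x_i\geq0$, positive exactly for $i\in S$ and depending only on $p$ and on whether the sequence is twisted, such that the variables $\kappa_H(P_\bn)$ converge jointly to independent Poisson variables with means $\lambda_H$. Moreover, $\Lambda=\sum_H\lambda_H\in(0,\infty)$ and $\PP[P_\bn\text{ is connected}]\to e^{-\Lambda}$.
\end{Theorem}
\begin{pf}
Take a finite $S'\subseteq S$ containing the support of $\bg$. Let $(-\log x_i)_{i\in S'}$ be a supergradient at $p$ of the concave function $\phi$ from Theorem~\ref{entropy}. Then $\bx^{\bl}$ is a rate for every link type $\bl$ supported in $S'$. This is equally true for the sequence $\bn+k\bg$, for any fixed $k$.

Let $\bb\geq0$ be an integer vector of even norm supported in $S'$. By Lemma~\ref{absorb}, $k\bg$ and $k\bg+\bb$ are link types for some $k$. Lemma~\ref{kesten} gives
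\[
\frac{Z(\bn-\bb)}{Z(\bn)}=\frac{Z(\bn-\bb)}{Z(\bn+k\bg)}\cdot\frac{Z(\bn+k\bg)}{Z(\bn)}\to\bx^{k\bg+\bb}\bx^{-k\bg}=\bx^\bb.
\]
The case $\bb=2\be_i$ shows that $x_i$ does not depend on our choices. If instead $\bb$ involves a degree outside $S$, then a link of type $k\bg+\bb$ has $o(n)$ appearances, and the limit is $0$ by~\eqref{ratio}. We set $x_i=0$ for $i\notin S$. By~\eqref{mom}, all joint factorial moments now converge to those of the stated Poisson variables.

Theorem~\ref{frag}(i) and Fatou's lemma give $\sum e(H)\lambda_H<\infty$, and $\Lambda>0$ because an $S$-graph exists. The same theorem shows that a component other than the largest has more than $R$ edges with probability $O(1/R)$. The last assertion follows on letting $R\to\infty$.
\end{pf}

For the right-hand column we shall need to undo many merges at once. The difficulty is that edges which can be added one at a time may require different embeddings. We use the algebraic form of the Hanani--Tutte theorem.

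\begin{Proposition}[\cite{tut2}; see also \cite{sch}]\label{HT}
Fix a drawing of a graph in general position, and let $\mathrm{cr}(e,f)$ be the parity of the number of crossings of $e$ and $f$. The graph is planar if and only if there is a function $z:E\times V\to\mathbb F_2$ such that, for all vertex-disjoint edges $e=ab$ and $f=cd$,
\[
z(e,c)+z(e,d)+z(f,a)+z(f,b)=\mathrm{cr}(e,f).
\]
\end{Proposition}

\begin{Lemma}\label{many}
Let $Q_1,\ldots,Q_M$ be vertex-disjoint paths in a graph $G$, the vertices of each having total degree at most $K$. Suppose the ends of $Q_j$ form a non-edge $e_j$, and that each $G+e_j$ is planar. Then some $2^{-K}M$ or more of the $e_j$ can be added to $G$ together without destroying planarity.
\end{Lemma}
\begin{pf}
Embed $G$, and draw each $e_j$ so close to $Q_j$ that it crosses only edges of $G$ with an end on $Q_j$. Let $z$ be a uniformly random solution of the linear system for $G$ in Proposition~\ref{HT}. Any extension of $z$ to $e_j$ can be written as
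\[
z(e_j,c)=y_j(c)+\sum_{e\in E(Q_j)}z(e,c).
\]
Suppose $f=cd$ has no end on $Q_j$. After adding the equations for the pairs $(e,f)$ with $e\in E(Q_j)$, the equation for $(e_j,f)$ becomes $y_j(c)=y_j(d)$. There are at most $K$ other equations involving $e_j$ and an edge of $G$, and each sets some $y_j(c)+y_j(d)$ equal to an affine function of $z$. Since $G+e_j$ is planar, some attainable values of these functions permit a solution $y_j$. They are attained with probability at least $2^{-K}$.

Hence some $z$ extends to $G+e_j$ for at least $2^{-K}M$ indices $j$. For two such indices $j$ and $l$, the function $y_j$ is constant along $Q_l$, and $y_l$ is constant along $Q_j$. So the equation for $(e_j,e_l)$ is the sum of the equations for $(e,f)$ over $e\in E(Q_j)$ and $f\in E(Q_l)$, and therefore holds. Proposition~\ref{HT} completes the proof.
\end{pf}

\begin{Theorem}\label{tight}
If $\mu>2$ and $p$ is not slack, then $P_\bn$ is a.a.s.\ connected.
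\end{Theorem}
\begin{pf}
Suppose not. By Theorem~\ref{frag}(i), there is a fixed $H$ for which $\PP[\kappa_H\geq1]$ is bounded away from $0$ along a subsequence. By Lemma~\ref{good}, such a component can be merged with a $K$-good edge $uv$ elsewhere in $\Omega(n)$ ways. By averaging, some graph $G$ of type $\bn$ results from $\Omega(n)$ of these merges.

Each of them leaves in $G$ the vertex set $W$ of the former component and a $u$--$v$ path $Q$ of total degree at most $K$. The set $W\cup V(Q)$ is connected and has bounded total degree, so we can select $\Omega(n)$ merges for which these sets are disjoint. In particular, $H$ is an $S$-graph.

For each selected merge, $G+uv$ is planar, since $G[W]$ can be drawn alongside the edge $uv$ of the graph before the merge. By Lemma~\ref{many}, for every small $\eps$ we can add $\lfloor\eps n\rfloor$ of the edges $uv$ together. Deleting the corresponding sets $W$ then leaves a planar graph of type $\bn-\lfloor\eps n\rfloor\bh$. Lemma~\ref{test} shows that $p$ is slack, a contradiction.
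\end{pf}

We next deal with the left-hand column.

\begin{Theorem}\label{sparse}
Let $\mu\leq2$, and define $\bx$ by~\eqref{xsparse}.
\begin{itemize}
\item[(i)] If $H$ has more than one cycle, then a.a.s.\ $\kappa_H=0$.
\item[(ii)] The variables $\kappa_H$, for $H$ with exactly one cycle, converge jointly to independent Poisson variables with means $\lambda_H$.
\item[(iii)] If $H$ is a tree with degrees in $S$, then $\kappa_H\to\infty$ in probability.
\end{itemize}
In particular, $P_\bn$ is a.a.s.\ disconnected.
\end{Theorem}
\begin{pf}
If $H$ has a cycle, open it to a link $L$. By~\eqref{mom} and~\eqref{ratio}, $\EE\kappa_H=O(\EE X_L/n)$. This tends to $0$ if $H$ has a degree outside $S$. It also tends to $0$ if $L$ still contains a cycle, as then $X_L=O(\xi)$ and $\EE\xi=o(n)$ by Theorem~\ref{frag}(ii). This proves (i).

For (ii), we may now restrict to $S$-graphs. Any sum $\bl$ of their types is a link type, by joining the opened graphs in series, and $\|\bl\|=2|\bl|$. If $p_2<1$, the result follows from Theorem~\ref{sparserate}, Lemma~\ref{kesten} and~\eqref{mom}. If $p_2=1$, let $L$ be a single vertex of degree two. At most $3\xi$ vertices of degree two lie in triangles, so $\EE X_L=2n-o(n)$. Hence $Z(\bn-\be_2)/Z(\bn)\to1=x_2$, and we iterate this and use~\eqref{mom}.

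In (iii) we have $p_1>0$. First let $H=K_2$, fix $M$, and consider a graph with $\kappa_{K_2}\leq M$ and $\xi=o(n)$. For a suitable $K$, it has $\Omega(n)$ leaves whose neighbours have degrees in $[2,K]$. An embedding has $\xi+1$ faces, so the number of pairs of these leaves in a common face grows faster than $n$. Only $O(n)$ pairs have equal or adjacent neighbours. For any other pair, detach the two leaves, join them to each other, and join their former neighbours. The new graph is planar, has the same degrees and has $\kappa_{K_2}\leq M+1$, so it arises in $O(n)$ ways. Hence $\PP[\kappa_{K_2}\leq M]\to0$.

For any other tree $H$, remove two leaves to obtain a link $L$. By Theorems~\ref{sparserate} and~\ref{pattern}, a.a.s.\ $X_L\geq\alpha n$. If also $\kappa_H\leq M$ and $\kappa_{K_2}\geq M'$, there are at least $\alpha nM'$ ways to move an appearance of $L$ into a component $K_2$. Each resulting graph has $\kappa_H\leq M+2$, and so arises in $O((M+2)n)$ ways. Since $M'$ is arbitrary, $\PP[\kappa_H\leq M]\to0$.

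The final statement follows from (iii) if $p_1>0$. If $p_2=1$, it follows from (ii), since the cycles have means $1/(2k)$, whose sum diverges.
\end{pf}

We close this section by locating the boundary between the last two columns. Put $\sigma(\ba)=\sum\sigma_ia_i$, where $\sigma_1=1$, $\sigma_2=2$ and $\sigma_i=6-i$ for $i\geq3$.

\begin{Proposition}\label{explicit}
Let $\mu>2$. If $p$ is slack, then $\sigma(p)>0$. The converse holds if $p_3=0$ or $\max S\leq12$.
\end{Proposition}
\begin{pf}
In a planar graph of type $\bh$, let $V'$ be the set of vertices of degree at least three. Their total degree is at most $2e(V')+h_1+2h_2$, and $e(V')<3|V'|$ unless $V'$ is empty. In either case $\sigma(\bh)>0$, which gives the first statement.

If $\sigma(p)>0$, then $S$ has a member at most $5$, so there is a regular $S$-graph, of type $\bh$ say. For small $\eps$, the vector $q=p-\eps\bh$ is non-negative with $\sigma(q)>0$. It is thus a non-negative combination of $\be_1,\ldots,\be_6$ and the vectors
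\[
\be_{6+j}+(j/\sigma_i)\be_i\qquad(i\leq5,\ j\geq1,\ i\in S,\ 6+j\in S).
\]
By taking disjoint unions and using Lemma~\ref{test}, it suffices to approximate each of these by positive multiples of planar types. Regular planar graphs serve for $\be_1,\ldots,\be_5$, and large patches of the triangular lattice serve for $\be_6$.

For the others we take large patches of periodic graphs. Alternate horizontal edges of the triangular lattice give a perfect matching, which can be chosen so that each vertex is opposite exactly one matching edge. Also, the faces split into six periodic classes, each covering every vertex once.
\begin{itemize}
\item For $i=1$, attach $j$ leaves to each vertex.
\item For $i=2$, add $j$ paths of length two alongside each matching edge.
\item For $i=3$ we have $j\leq6$. Put a vertex of degree three in every face of $j$ of the classes.
\item For $i=4$, replace each matching edge $uv$ by $j$ common neighbours of $u$ and $v$, forming the interior of a path between the two vertices opposite $uv$.
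\item For $i=5$, use the hexagonal lattice instead. Name the corners of every hexagon $u,z_{-1},z_0,v,z_{2j+2},z_{2j+1}$ in cyclic order, consistently under translation. Inside it add $z_1,\ldots,z_{2j}$, joining $z_s$ to $z_{s\pm1}$ and $z_{s\pm2}$, and to $u$ or $v$ according as $s$ is odd or even. Each lattice vertex gains $j$, $1$ and $2$ edges from its three hexagons.
\end{itemize}
In each case the lattice vertices have degree $6+j$, and there are $j/\sigma_i$ new vertices per lattice vertex, all of degree $i$.
\end{pf}

\section{Subgraphs}\label{subs}

In the middle column, our results also decide which subgraphs occur.

\begin{Theorem}\label{subgraphs}
Let $p$ be slack with $\mu>2$, and let $H$ be a connected planar graph.
\begin{itemize}
\item[(i)] If $H$ is a proper subgraph of a connected $S$-graph, then there is a $\beta>0$ such that $P_\bn$ has at least $\beta n$ vertex-disjoint copies of $H$ with probability $1-e^{-\Omega(n)}$.
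\item[(ii)] Suppose that $H$ is not such a subgraph, and that all degrees of $P_\bn$ lie in $S$. Then the probability that $P_\bn$ contains $H$ tends to $1-e^{-\lambda_H}\in(0,1)$ if $H$ is an $S$-graph, and is zero otherwise.
\end{itemize}
\end{Theorem}
\begin{pf}
In (i), the larger graph has an edge outside $H$. Insert a junction with a loop into this edge, and then open the loop. We obtain a link that contains $H$ and has degrees in $S$. Its type has a rate by Theorem~\ref{entropy}, so Theorem~\ref{pattern} applies, and each appearance meets only $O(1)$ others. In (ii), every copy of $H$ must be a whole component, and we use Theorem~\ref{slack}.
\end{pf}

Finally, we return to the model of~\cite{dow}. Let $\mathbf N$ be the random type of $P_{n,d,D}$, ignoring isolated vertices, where $D(n)\geq3$ and the model is non-empty.

\begin{Theorem}\label{dD}
Every sequence $n\to\infty$ has a subsequence along which $d(n)\to d$, $D(n)\to D\leq\infty$, and $\mathbf N/n$ converges in distribution to a random $p$. Almost surely, $p$ is slack, has mean greater than $2$, and has support $S=\{i\geq1:d\leq i\leq D\}$.
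\end{Theorem}
\begin{pf}
We may assume that $d(n)=d$ and that $D(n)$ is non-decreasing, extending it monotonically to all $n$. Let $W(n)$ be the weight of the permitted graphs on $n$ vertices. By Theorems~4 and~5 of~\cite{dow}, $W(n)^{1/n}$ has a finite positive limit (along even $n$ if $d=D\in\{3,5\}$). Hence, for $k=O(n)$,
\begin{equation}\label{W}
W(n)+W(n+1)+\cdots+W(n+k)\leq C^ke^{o(n)}W(n).
\end{equation}

A graph with $\eps n$ components has linearly many isomorphic ones, and so has $e^{\Omega(n\log n)}$ automorphisms. Thus $P_{n,d,D}$ a.a.s.\ has $o(n)$ components, and hence $\Omega(n)$ edges. The proof of Theorem~\ref{pattern}, with~\eqref{W} in place of a rate, now shows that every link with degrees in $S$ a.a.s.\ has $\Omega(n)$ appearances.

We claim that for each $\eps>0$ there is a $K$ such that the vertices of degree above $K$ a.a.s.\ have total degree less than $\eps n$. We may assume $D=\infty$, and we split vertices in the manner of~\cite{mr}. Embed a graph violating the claim, and divide the edges at each of its at most $6n/K$ large vertices into a row of consecutive blocks of between $5$ and $9$ edges. For large $K$ there are at least $\eps n/10$ gaps between blocks. Choose $k=\lfloor\delta n\rfloor$ gaps and split the vertices there. Tie the parts of each split vertex to a ring of $5$-regular junctions, giving two side ports to each part. This adds $O(k)$ vertices and keeps all degrees in $[d,D(n)]$.

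Colour the ring edges. The marked graph determines the original graph with its splitting, and has no more automorphisms than that pair. The rings form at most $6n/K$ connected sets with $O(k)$ vertices in all, each of degree five, so there are at most $C^ke^{O(n(\log K)/K)}$ markings. By the marking principle and~\eqref{W}, the probability of a violation is at most
\[
(C\delta/\eps)^k\,e^{O(n(\log K)/K)+o(n)}.
\]
Taking $\delta$ small and then $K$ large proves the claim.

Thus $\mathbf N/n$ is tight for $\|\cdot\|$. By passing to a subsequence and coupling, we may assume that it converges almost surely to a probability distribution $p$, and that each of the a.a.s.\ statements above holds eventually. By Lemma~\ref{absorb}, every $i\in S$ occurs in a link with degrees in $S$, so $p$ has support $S$. A link containing a cycle gives $\xi=\Omega(n)$, so the mean exceeds $2$. Lastly, take three links of type $\bg$ in series, and remove the middle one from $\lfloor\eps n\rfloor$ disjoint appearances. This gives planar types whose scaled limit is $p-\eps\bg$. A junction with two loops is an $S$-graph of type $\bg$, so $p$ is slack by Lemma~\ref{test}.
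\end{pf}

No type arising here is twisted. Theorems~\ref{slack} and~\ref{subgraphs} therefore describe $P_{n,d,D}$, less its isolated vertices, conditionally on its degree sequence. Averaging over the degree sequence recovers the classification in Table~1 of~\cite{dow}.

\end{document}
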